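\documentclass[oneside,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\mf}{\mathfrak}
\def\ga{\mf a}\def\gc{\mf c}\def\gd{\mf d}\def\gee{\mf e}\def\gf{\mf f}
\def\gg{\mf g}\def\gh{\mf h}\def\gi{\mf i}\def\gk{\mf k}\def\gl{\mf l}
\def\gm{\mf m}\def\gn{\mf n}\def\gp{\mf p}\def\gr{\mf r}\def\gs{\mf s}
\def\gt{\mf t}\def\gu{\mf u}\def\gv{\mf v}\def\gz{\mf z}
\def\su{\mf{su}}\def\so{\mf{so}}\def\spp{\mf{sp}}\def\sll{\mf{sl}}\def\gll{\mf{gl}}
\def\C{\mathbb C}\def\F{\mathbb F}\def\H{\mathbb H}\def\R{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Lie}{Lie}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
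\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Weak symmetry with a transitive semisimple group]
{Weakly Symmetric Pseudo--Riemannian Manifolds with a Transitive Semisimple Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to covering, the weakly symmetric pseudo--riemannian manifolds
that admit a transitive semisimple group of isometries. Nothing is assumed
about the signature, the isotropy subgroup, or the isometries that reverse
tangent vectors. We prove that the isometry algebra is reductive and that the
isotropy is reductive and spherical. Then we decide which real forms of
spherical spaces are weakly symmetric; many are not. The lorentzian and
trans--lorentzian cases are read off from the result.
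\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Weakly symmetric riemannian manifolds go back to Selberg \cite{S1956}. Those
with a reductive group are well understood. Akhiezer and Vinberg \cite{AV1999}
identified them with real forms of affine spherical spaces, and the latter were
classified by Kr\"amer \cite{K1979}, Brion \cite{B1987} and Mikityuk
\cite{M1986}; see \cite{Y2005, W2007}. In indefinite signature the model to be
followed is Berger's classification \cite{B1957} of semisimple symmetric spaces.

We use the definition of \cite{CW2012}. A connected pseudo--riemannian manifold
$M$ is {\em weakly symmetric} if every tangent vector $\xi\in T_xM$ is
{\em reversed}, that is, sent to $-\xi$, by some isometry that fixes $x$. Then
$M$ is homogeneous, and its universal cover is weakly symmetric.

Chen and Wolf \cite{CW2017} studied the spaces $G/H$ with $G$ semisimple and $H$
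reductive in $G$. They tabulated the {\em real form families} of compact weakly
symmetric spaces $G_u/H_u$, consisting of the complexification and its real
forms, and computed the signatures of the invariant metrics. Three questions
remain. Is the hypothesis on the isotropy needed? Do the families account for
all semisimple weakly symmetric manifolds? Are their members weakly symmetric in
the sense just defined? In \cite{WC2018} membership in a family is adopted as
the definition of weak symmetry, and the comparison of definitions is left open.
A positive answer to the third question is asserted in
\cite[Proposition 6.2]{W2022}, and the same question for general $G$ is posed in
\cite[\S7]{W2022}.

Our first theorem deals with the first two questions. Recall that a complex pair
$(\gg,\gl)$ is {\em spherical} if $\gg$ is the sum of $\gl$ and some Borel
subalgebra.

\begin{theorem}\label{structure}
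Let $M$ be a simply connected weakly symmetric pseudo--riemannian manifold that
admits a transitive semisimple group of isometries. Then the Lie algebra of the
full isometry group is reductive, $\ga=\gg\oplus\gz$ with $\gg$ semisimple and
$\gz$ central. The isotropy algebra projects isomorphically onto a subalgebra
$\gl$ that is reductive in $\gg$ and is its own normalizer, and
$(\gg_\C,\gl_\C)$ is spherical.
\end{theorem}

The answer to the third question is negative (Example \ref{counter}). The real
forms that do occur are assembled from the following pieces. We keep the case
numbers of \cite{CW2017}. An ideal of $\gl$ that fits into several factors of
$\gg$ is embedded diagonally, as in \cite[(4.1)]{CW2017}. Unrestricted indices
are $\geqq0$.

{\footnotesize
\begin{equation}\label{table}
\begin{array}{|r|l|l|l|l|}\hline
 &\gg&\gl&\gm&\text{conditions}\\ \hline\hline
(5)&\su(2n+1),\ \su(2n,1)&\spp(n)+\gu(1)&\R^{2n^2-n-1}+\C^{2n}&n\geqq2\\ \hline
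(6)&\multicolumn{4}{l|}{(\so(7;\C),G_{2,\C})\text{ and all its real forms}}\\ \hline
(7)&\multicolumn{4}{l|}{(G_{2,\C},\sll(3;\C))\text{ and all its real forms}}\\ \hline
(8)&\so(10),\ \so(8,2)&\mf{spin}(7)+\so(2)&\R^7+\R^8\otimes\R^2&\\
 &\so(9,1)&\mf{spin}(7)+\so(1,1)&\R^7+\R^8\otimes\R^{1,1}&\\ \hline
(9)&\so(9),\ \so(8,1)&\mf{spin}(7)&\R^7+\R^8&\\ \hline
(10)&\so(8),\ \so(7,1)&G_2&\R^7+\R^7&\\ \hline
(11)&\so(2n+1),\ \so(2n,1)&\gu(n)&\Lambda^2\C^n+\C^n&n\geqq3\\ \hline
(12)&\spp(p+1,q)&\gu(1)+\spp(p,q)&\R^2+\H^{p,q}&p+q\geqq1\\ \hline\hline
(13)&\su(n)+\{\su(n+1),\su(n,1)\}&\gu(n)&\su(n)+\C^n&n\geqq2\\ \hline
(14)&\spp(p+2,q)+\spp(2)&\spp(2)+\spp(p,q)&\spp(2)+\Hom(\H^2,\H^{p,q})&p+q\geqq1\\ \hline
(15)&\so(n)+\{\so(n+1),\so(n,1)\}&\so(n)&\so(n)+\R^n&n\geqq5\\ \hline
(16)&\su(p+2,q)+\spp(r+1,s)&\spp(1)+\gu(p,q)+\spp(r,s)
  &\R^3+\Hom(\C^2,\C^{p,q})+\H^{r,s}&p+q\geqq1\\
 &\sll(k+1;\H)+\spp(r+1,s)&\spp(1)+\gll(k;\H)+\spp(r,s)
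  &\R^3+(\H^k+\H^{k*})+\H^{r,s}&k\geqq1\\ \hline
(18)&\spp(p+1,q)+\spp(r+1,s)&\spp(1)+\spp(p,q)+\spp(r,s)
  &\R^3+\H^{p,q}+\H^{r,s}&p+q\geqq1\\ \hline
(19)&\sum_{i=1}^3\spp(p_i+1,q_i)&\spp(1)+\sum\spp(p_i,q_i)
  &\R^3+\R^3+\sum\H^{p_i,q_i}&\\
 &\spp(p+1,q)+\sll(2;\C)&\spp(1)+\spp(p,q)&\R^3+\R^3+\H^{p,q}&\\ \hline
(20)&\spp(p+1,q)+\{\spp(2),\spp(1,1)\}&\spp(p,q)+\spp(1)
  &\R^3+\R^3+\H&\\
 &\quad+\,\spp(r+1,s)&\quad+\,\spp(1)+\spp(r,s)&\quad+\,\H^{p,q}+\H^{r,s}&\\ \hline
\end{array}
\end{equation}
}

\noindent Braces indicate a choice of one algebra.

\begin{definition}\label{block}
A {\bf block} is a pair $(\gg,\gl)$ that either appears in (\ref{table}) or is an
indecomposable symmetric pair with $\gg$ semisimple and $\gl\ne\gg$. Write $\gm$
for the Killing orthocomplement of $\gl$, and $\gt$ for the space of central
elements $Z\in\gl$ such that $\ad Z$ has pure imaginary spectrum. There is one
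exception: if $(\gg,\gl)$ is a complex pair other than
$(\sll(n+1;\C),\gll(n;\C))$, put $\gt=0$. Always $\dim\gt\leqq1$.
\hfill$\diamondsuit$
\end{definition}

Choose finitely many blocks $(\gg_j,\gl_j)$, $j\geqq1$, and a subspace
$\gf\subset\sum\gt_j$. Let $\gh$ be the Killing orthocomplement of $\gf$ in
$\sum\gl_j$. Let $G$ be the simply connected group for $\gg=\sum\gg_j$, and
suppose that its analytic subgroup $H$ for $\gh$ is closed. The tangent space of
$G/H$ is $\gf+\sum\gm_j$. Choose nondegenerate symmetric bilinear forms $b_0$ on
$\gf$ and $b_j$ on $\gm_j$, with $b_j$ invariant under $\gl_j$, subject to one
condition:
\begin{equation}\label{reality}
\text{if $\gg_j$ is complex and $\gf$ projects nontrivially to $\gt_j$, then
$b_j$ is a real multiple of the Killing form.}
\end{equation}
We call $G/H$, with the invariant metric $b_0\oplus\bigoplus b_j$, a {\em model
space}.

\begin{theorem}\label{main}
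A simply connected pseudo--riemannian manifold with a transitive semisimple
group of isometries is weakly symmetric if and only if it is isometric to a
model space. In that case the model can be chosen so that $\gg$ is the derived
algebra of the full isometry algebra.
\end{theorem}

Different data may give isometric models; for instance $G_2/SU(3)$ is a round
sphere. Cases (1)--(4), (17) and (21) of \cite{CW2017} correspond to choices of
$\gf$. A nonzero $\gf$ also produces spaces, such as $SO(n+2)/SO(n)$, whose
semisimple pair $(\gg,\gh)$ is not spherical.

In Section \ref{sec2} we prove Theorem \ref{structure}. The main point is that a
non--reductive isotropy would give, through Kempf's instability theory, a
covector that cannot be reversed. In Section \ref{sec3} we run through the real
form families and discard the pairs that are not in (\ref{table}). In Sections
\ref{sec4} and \ref{sec5} we construct the reversing isometries, first for the
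nonsymmetric blocks and then for circle bundles over symmetric spaces. In Section
\ref{sec6} we complete the proof of Theorem \ref{main} and specialize to
signatures $(n-1,1)$ and $(n-2,2)$.

\section{The Isometry Algebra}\label{sec2}

In this section $M$ is simply connected and weakly symmetric, $A$ is its full
isometry group, and $K$ is the isotropy subgroup at a point $o$. Write $\gr$ for
the radical of $\ga$ and $T=\ga/\gk$ for the tangent space. The action of $\gk$
on $T$ is faithful, and $K$ reverses every element of $T$ and of $T^*$. The group
$K/K^0$ is countable, and a real vector space is not a countable union of proper
subspaces. Therefore
\begin{equation}\label{count}
\begin{aligned}
&\text{if $K^0$ acts trivially on a real $K$--module $E$, there is $\zeta\in E$}\\
&\text{such that every $k\in K$ which reverses $\zeta$ acts on $E$ as $-1$.}
\end{aligned}
\end{equation}
Let $\widehat\ga$ be the algebraic hull of $\ad\ga$, and $\gu$ the Lie algebra of
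its unipotent radical. Recall that passing to the hull changes neither the
derived algebra nor the invariant subspaces.

We need Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{K1978}. Let
$R\subset GL(W)$ be a connected reductive complex group, and put
$\|\lambda\|^2=\tr(d\lambda)^2$ for cocharacters $\lambda$. Let $\omega$ be a
vector in a rational $R$--module, and suppose that $R\omega$ is not closed. If
$\lambda(t)\omega$ tends to a point of the boundary of $R\omega$ as $t\to0$, let
$a(\lambda)$ be its order of contact with that boundary. Then
$a(\lambda)/\|\lambda\|$ attains a positive maximum. The indivisible maximizers
all define the same parabolic subgroup $P$. They form a single $P$--conjugacy
class $\Delta$, every maximal torus of $P$ contains one of them, and $P$ contains
the stabilizer $R_\omega$.

The next result does not need a transitive semisimple group.

\begin{proposition}\label{kempf}
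The image of $\gk$ in $\ga/\gr$ is reductive in $\ga/\gr$.
\end{proposition}

\begin{proof}
Let $W$ be the complexified graded space associated to the $K$--stable filtration
$\ga\supset\gr\supset\gu\gr\supset\gu^2\gr\supset\cdots$. The Zariski closure of
$\Ad(A^0)$ acts on $W$ through its maximal reductive quotient $R$, and $K$ acts
on $W$ normalizing $R$. Write $\pi:\ga_\C\to\Lie R$ for the resulting map. Let
$W_\gk\subset W$ be the graded space of $\gk$, and let $\omega$ be a real
generator of the line $\Lambda^{\dim M}(W/W_\gk)^*\subset\Lambda^{\dim M}W^*$.
As $K$ has determinant $\pm1$ on $T$, we have $K\omega\subset\{\pm\omega\}$. In
particular $\pi(\gk)\subset\Lie R_\omega$.

Suppose that $R\omega$ is not closed, and let $P$ and $\Delta$ be as above. Both
$K$ and complex conjugation preserve $\Delta$. For $\lambda\in\Delta$, the linear
form $\chi(y)=\tr(d\lambda\cdot y)$ on $\gp$ is the differential of a rational
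character of $P$. It does not depend on $\lambda$, and $\chi(d\lambda)>0$.

We check that $\chi$ vanishes on $\Lie R_\omega$; compare \cite{RR1984}. It is
enough to consider a cocharacter $\mu$ of $R_\omega$. Take $\lambda\in\Delta$ in
a maximal torus that contains $\mu$. Then $a(N\lambda\pm\mu)=Na(\lambda)$ for all
$N>0$, so $\|N\lambda\pm\mu\|\geqq N\|\lambda\|$. Letting $N\to\infty$ gives
$\chi(d\mu)=0$.

Thus $\xi(x)=\tr\bigl((d\lambda+\overline{d\lambda})\,\pi(x)\bigr)$ is a real
linear form on $\ga$ that vanishes on $\gk$, so $\xi\in T^*$. Since $K$ preserves
$\Delta$, every $K$--translate of $\xi$ agrees with $2\chi\circ\pi$ on
$\pi^{-1}(\gp)$. One of those translates is $-\xi$. Hence $\chi=0$ on
$\gp\cap\pi(\ga_\C)$. But $\pi(\ga_\C)$ is the sum of the derived algebra of
$\Lie R$ and a central subspace whose hull is the center. So
$\gp\cap\pi(\ga_\C)$ has hull $\gp$, and $\chi=0$. That is a contradiction.

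Now $R\omega$ is closed, so $R_\omega$ is reductive by Matsushima's criterion.
It preserves $W_\gk$, hence also the image of $\gk_\C$ in $(\ga/\gr)_\C$. That
image is therefore an ideal in the Lie algebra of a reductive subgroup of
$\Aut((\ga/\gr)_\C)$.
\end{proof}

\begin{proposition}\label{reductive}
If a semisimple subgroup of $A$ is transitive on $M$, then $\ga$ is reductive.
\end{proposition}

\begin{proof}
Every Levi subalgebra $\gs$ of $\ga$ contains a conjugate of the given semisimple
algebra. So $\ga=\gs+\gk$ for {\em every} $\gs$, and we choose $\gs$ as follows.
Write the hull of $\ad\gk$ as $\gc+\gv$, with $\gc$ reductive and $\gv$ the Lie
algebra of the unipotent radical. By Mostow's theorem,
$\widehat\ga=\widehat\gc+\gu$ for a reductive algebraic subalgebra
$\widehat\gc\supset\gc$. Then $[\widehat\gc,\widehat\gc]=\ad\gs$ for a Levi
subalgebra $\gs$ of $\ga$.

By Proposition \ref{kempf}, $\gv$ acts trivially on $\ga/\gr$. So it lies in the
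radical of $\widehat\ga$, and as its elements are nilpotent, $\gv\subset\gu$. Put
$\gn=[\ga,\gr]$. From $\ga=\gs+\gk$ we obtain
$$
\ad\gn\subset\gu\cap(\widehat\gc+\gv)=\gv .
$$
Hence $[\gn,\gk]\subset\gn\cap\gk$.

Let $\rho$ be the isotropy representation of $\gk$, and let $y\in\gk$ and
$v\in\gn\cap\gk$. The image of $\rho(v)$ lies in the image of $\gn$ in $T$, which
$\rho(y)$ annihilates. So $\rho(y)\rho(v)=0$. Both operators are skew, so
$\rho(v)\rho(y)=0$ as well, and $[y,v]=0$. Thus $\gk$ acts trivially on
$\gn\cap\gk$ and on $\gn/(\gn\cap\gk)$. The same holds for $\gc$, which acts
completely reducibly, so $\gc$ annihilates $\gn$.

Let $\gs_0$ be the centralizer of $\gn$ in $\gs$. The kernel of $\widehat\gc$ on
$\gn$ is an ideal, so it lies in the sum of $\ad\gs_0$ and the center of
$\widehat\gc$. It follows that $\gk\subset\gs_0+\gr$. The ideal $\gs_0+\gr$ does
not depend on the choice of $\gs$, so it is $K$--stable, and $K^0$ acts trivially
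on the quotient $\ga/(\gs_0+\gr)$ of $T$. By (\ref{count}), $-1$ is an
automorphism of that semisimple algebra, which must then be zero. Now
$[\gs,\gn]=0$, so $[\gs,\gr]=[\gs,[\gs,\gr]]=0$.

Finally $\gr\cap\gk$ is normalized by $\gs+\gk=\ga$, so it is zero. Then $\gk$ is
reductive by Proposition \ref{kempf}. It projects onto the solvable algebra
$\gr$, so $\gr$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We have $\ga=\gg\oplus\gz$, and $\gk$ is the graph of a surjective homomorphism
$\phi:\gl\to\gz$, with $\gl$ reductive in $\gg$.

We apply the Poisson form of Selberg's commutativity argument; see \cite{V2001}.
The $K^0$--invariant polynomials on $T^*$ are the $A^0$--invariant functions on
$T^*M$ that are polynomial on the fibers. They form a Poisson algebra on which
$K$ acts by automorphisms. As $K/K^0$ is countable, the covectors reversed by
elements of some one coset $kK^0$ are Zariski dense. So $k$ acts by $(-1)^d$ in
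degree $d$. The bracket of elements of degrees $d$ and $e$ has degree $d+e-1$, so
all brackets vanish.

Suppose that $y\in\gg$ centralizes $\gl$. Right translation by $\exp(ty)$ is a
flow on $M=A^0/K^0$ that commutes with $A^0$. Its generator, viewed as a function
on $T^*M$, Poisson commutes with the metric. So the flow consists of isometries,
and its generator is in $\gz$. This says that $y\in\gz+\gk$, so $y\in\gl$. As
$\gl$ is reductive in $\gg$, it is its own normalizer, and in particular it is
algebraic.

The Poisson argument also applies to the action of $K$ on
$(\gg/\gl)^*\subset T^*$. It shows that $S(\gg/\gl)^\gl$ is Poisson commutative.
For a reductive algebraic subalgebra this is equivalent to sphericity of
$(\gg_\C,\gl_\C)$; see \cite{V2001} or \cite[\S25]{T2011}.
\end{proof}

\section{Real Form Families: The Obstruction}\label{sec3}

The center of a self--normalizing reductive $\gl$ is its centralizer in $\gg$, so
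it is the sum of its projections to the simple ideals of $\gg$. In this situation
the classification of Kr\"amer, Brion and Mikityuk
(\cite{K1979, B1987, M1986}; see \cite[(2.1) and (4.1)]{CW2017}) reads as
follows. {\em An indecomposable complex spherical pair $(\gg,\gl)$, with $\gg$
semisimple and $\gl\neq\gg$ reductive and self--normalizing, is symmetric or is
the complexification of a compact pair in {\rm(\ref{table})}.} Here the low rank
members of (11) and (15) have been absorbed into (12), (19) and (20). An
indecomposable real pair is a real form of one of these, or is one of these
viewed as real.

Fix such a real pair, and let $\Gamma=\Aut(\gg,\gl)$. By Mostow's theorem
$\Gamma$ contains a Cartan involution $\theta$ of $\gg$. Call the pair
{\em reversible} if $\Gamma$ reverses every element of $\gm=\gl^\perp$.

\begin{proposition}\label{necessary}
If the pair is reversible then it is a block.
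\end{proposition}

The obstruction is elementary. An automorphism that reverses $Y$ interchanges the
generalized eigenspaces of $\ad Y$ for opposite eigenvalues. Thus
\begin{equation}\label{obstruction}
\begin{aligned}
&\text{if $W\ne0$ lies in the part of $\gg$ where the spectrum of $\ad Y$ has}\\
&\text{positive real part, then no automorphism reverses both $Y$ and $W$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{fiber}
Let $\gl^+\supset\gl$ be a $\Gamma$--stable subalgebra. Put $\gm'=\gm\cap\gl^+$
and $\gm''=(\gl^+)^\perp$, and let $\gi$ be the ideal of $\gl^+$ generated by
$\gm'$. If the pair is reversible, then every simple ideal of $\gi$ that acts
nontrivially on $\gm''$ is compact.
\end{lemma}

\begin{proof}
The decomposition $\gm=\gm'+\gm''$ is $\Gamma$--stable. Let $Y\in\gm'$ with
$\theta Y=-Y$. Then $\ad Y$ is diagonalizable over $\R$, with spectrum on $\gm''$
symmetric about $0$. If $W\in\gm''$ were an eigenvector with positive eigenvalue,
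then $Y+W$ could not be reversed, by (\ref{obstruction}). So $Y$ annihilates
$\gm''$. Thus $\gm'$ acts on $\gm''$ by operators that are skew for the positive
definite form associated to $\theta$. So does $\gi$, which is the subalgebra
generated by $\gm'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necessary}]
There is nothing to prove for symmetric pairs or in Cases (6) and (7). Wherever
we apply Lemma \ref{fiber}, $\gi$ is semisimple and acts nontrivially on $\gm''$.
This excludes the complex pair itself, and we need only look at its real forms.

\case{Cases (5), (8), (9), (11) and (12).}
Take for $\gl^+$ the intermediate symmetric subalgebra of \cite[(2.1)]{CW2017}.
It is $\Gamma$--stable. For $\gm'$ is the fixed space of the center of $\gl$ in
(5) and (8), the $7$--dimensional summand in (9), and the sum of the spaces where
the center has weights $\pm2$ rather than $\pm1$ in (11) and (12). By the lemma,
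$\gi$ is $\su(2n)$, $\so(8)$, $\so(8)$, $\so(2n)$ and $\spp(1)$, respectively.

In (5) the center of $\gl$ is compact, for otherwise its eigenspaces on $\gm''$
would be real forms of the vector representation of $\su(2n)$. In (5), (9) and
(11), then, $\gl^+$ is compact, and $\gg$ is the compact form or its dual. In (8)
the center may be compact or split, which gives the three entries of the table.
In (12) we use a fact from Berger's list: the real forms of
$(\spp(n+k;\C),\spp(n;\C)+\spp(k;\C))$ in which the second ideal is compact are
the $(\spp(p+k,q),\spp(p,q)+\spp(k))$.

\case{Cases (13)--(16) and (18)--(20), with $\gg_\C\ne\sll(2;\C)^3$.}
Let $\gl^+_\C$ be the sum of the projections of $\gl_\C$ to the simple factors of
$\gg_\C$. This is the unfolding of \cite{CW2017}, and it is $\Gamma$--stable. The
ideal $\gi_\C$ is the sum of the projections of the diagonally embedded simple
ideals of $\gl_\C$.

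Call a simple factor of $\gg_\C$ {\em large} if it is not contained in
$\gl^+_\C$. Every diagonal ideal projects nontrivially to a large factor, and
each such projection acts nontrivially on $\gm''$. So the lemma says that every
large factor and every diagonal ideal is stable under complex conjugation, and
that the diagonal ideals of $\gl$ are compact. Each remaining factor is a copy of
a diagonal ideal. It gives a compact factor of $\gg$, unless conjugation
interchanges two copies of the same ideal. That can happen only in (19), where it
gives the factor $\sll(2;\C)$.

It remains to list the real forms of the large factors. In (13) the center of
$\gl$ is compact by the argument used for (5), and in (15) $\gl$ is compact. For
the symplectic factors we use the fact quoted above. In (16), Berger's list shows
that the real forms of $(\sll(n+2;\C),\gll(n;\C)+\sll(2;\C))$ in which the last
ideal is compact come from $\su(p+2,q)$ and $\sll(k+1;\H)$. The result is
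(\ref{table}).

\case{Case (10), and Case (19) with $\gg_\C=\sll(2;\C)^3$.}
If $\gl$ is compact, then $\theta$ is the identity or a transposition in the
group $S_3$ that centralizes $\gl$, and the pair is in the table.

Otherwise $\gl$ is split over $\F=\R$ or $\C$, and $\gm=U\otimes\F^2$. Here $U$
is the space of imaginary split octonions with the cross product, or
$\sll(2;\F)$ with the bracket, and $\gl$ is its derivation algebra. Each
$\gamma\in\Gamma$ acts on $\gm$ as $g\otimes s$, where $g$ is a linear or
antilinear automorphism of $U$. Only finitely many $s$ occur, because $\gl$ has
finite centralizer in $\Aut(\gg_\C)$. Also $s\ne-1$, because the pair is not
symmetric. Choose a basis $a,a'$ of $\F^2$ with $sa\ne-a$ for all of these $s$,
and choose independent $u,v\in U$ with $u\times v=v$. If $\gamma$ reverses
$u\otimes a+v\otimes a'$, then $g$ preserves the algebra $\F u+\F v$. Hence
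$gv\in\F v$ and $gu\in u+\F v$. Comparing coefficients of $u$ gives $sa=-a$. So
the pair is not reversible.
\end{proof}

\section{Weak Symmetries of the Nonsymmetric Blocks}\label{sec4}

Write $L$ for the group of inner automorphisms of $\gg$ generated by $\gl$.

\begin{proposition}\label{sufficient}
Let $(\gg,\gl)$ be in {\rm(\ref{table})} and $X\in\gm$. Then some
$\gamma\in\Gamma$ reverses $X$, acts on $\gt$ as $-1$, and preserves every
$\gl$--invariant symmetric bilinear form on $\gm$.
\end{proposition}

\begin{proof}
First let $\gl$ be compact. The theorem of Akhiezer and Vinberg
(\cite{AV1999}, \cite[\S12.6]{W2007}) says that a reductive pair with compact
isotropy and spherical complexification has an automorphism $\sigma$ which sends
each tangent vector $X$ into the isotropy orbit of $-X$. Such a $\sigma$
preserves all invariant quadratic forms. Apply this to $\gg\oplus\gt$, with $\gl$
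embedded as the graph of its projection to $\gt$. Then $\sigma$ is $-1$ on the
center of $\gg\oplus\gt$ and preserves the graph, so it is $-1$ on
$\gt\subset\gl$.

In the remaining cases we construct $\gamma$. The assertion on bilinear forms is
clear when $\gamma\in L$. We go outside $L$ only in (8), (12) and (16). There
$\gm$ is a sum of inequivalent $\gamma$--stable summands, on each of which the
only invariant quadratic forms are the multiples of the Killing form, and the
assertion follows.

We use Witt's theorem in this form: two linear maps $\F^k\to\F^{p,q}$, with the
same kernel and the same pulled back form, differ by an isometry of $\F^{p,q}$.
For a map from $\F^2$, call an orthonormal basis of $\F^2$ {\em adapted} if it
diagonalizes the pulled back form and contains a basis of the kernel. Adapted
bases exist. By Witt's theorem the components of $X$ in the summands $\H^{p,q}$
may be ignored. Indeed, our automorphisms preserve their norms, and they can be
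corrected at the end by $Sp(p,q)$, which acts trivially on the other summands.
For compact groups this device appears in \cite{Z1996} and \cite[\S3]{CW2012}.

\case{Case (6).} The split and complex groups $G_2$ are transitive on the nonzero
vectors of each norm, including norm $0$, in their $7$--dimensional modules.

\case{Case (7).} The noncompact $\gl$ are $\su(1,2)$ and $\sll(3;\F)$. A vector
of $\C^{1,2}$ lies in a nondegenerate plane $E$; let $D=E^\perp$. For
$(v,w)\in\F^3+\F^{3*}$, choose a plane $E\ni v$ and a complementary line
$D\subset\ker w$. In either case use the element that is $-1$ on $E$ and $1$ on
$D$.

\case{Case (8), $\gg=\so(9,1)$.} Here $\Gamma$ contains the image of
$Spin(7)\times O(1,1)$. The stabilizer $G_2\subset Spin(7)$ of a nonzero spinor
$s_1$ acts on both $\R^7$ and $s_1^\perp$ by its $7$--dimensional representation.
It is transitive on orthonormal $2$--frames, so it can reverse any two vectors at
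once. Let $X=(v,S)$. If $S=s_1\otimes a$, reverse $v$ by an element of $G_2$ and
apply $-1\in O(1,1)$. If $S$ has rank $2$, a boost makes its components along the
two null lines equally long. Then $S=(s_1,s_2)$ in an orthonormal basis of
$\R^{1,1}$, with $s_1\perp s_2$. Reverse $v$ and $s_2$ by an element of $G_2$,
and apply ${\rm diag}(-1,1)\in O(1,1)$.

\case{Cases (12), (18) and (19).} Any two imaginary quaternions are reversed by
conjugation with a unit imaginary quaternion orthogonal to both. In (18) and (19)
apply this to the components of $X$ in the summands $\R^3$. In (12) apply it to a
generator of $\gt$ and the component of $X$ in $\R^2$.

\case{Case (20).} The group $Sp(1)\times Sp(1)$ acts on $\R^3+\R^3+\H$ by
$(Y,Y',x)\mapsto(aY\bar a,\,a'Y'\bar a',\,ax\bar a')$. We may assume that $x$ is
real. Take $a$ imaginary and orthogonal to $Y$ and $Y'$, and $a'=-a$.

\case{Case (14).} Let $X=(Y,S)$ with $S:\H^2\to\H^{p,q}$. The diagonal subgroup
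$Sp(1)\times Sp(1)$ for an adapted basis preserves the kernel and pulled back
form of $S$. In $Sp(2)=Spin(5)$ it is the stabilizer of a vector $v\in\R^5$.
Choose coordinates in which $Y\in\so(5)$ rotates the $(1,2)$ and $(3,4)$ planes
and $v$ lies in the span of $e_1,e_3,e_5$. Then ${\rm diag}(1,-1,1,-1,1)$ fixes
$v$ and reverses $Y$. Now correct $S$ by Witt's theorem.

\case{Case (16), unitary form.} Let $X$ have components $Y\in\su(2)$ and
$S:\C^2\to\C^{p,q}$. Adjust the phases of an adapted basis so that the matrix of
$Y$ is pure imaginary. Complex conjugation of $\su(p+2,q)$ then reverses $\gt$
and $Y$, and preserves the kernel and pulled back form of $S$. It is inner on
$\su(2)=\spp(1)$, so it extends to an element of $\Gamma$. Correct $S$ by an
element of $U(p,q)$.

\case{Case (16), quaternionic form.} Let $X$ have components $Y\in{\rm Im}\,\H$,
a column $v$ and a row $w$. The $GL(k;\H)$--orbit of $(v,w)$ is determined by
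$wv\in\H$ and by which of $v,w$ vanish. Choose a unit imaginary $a$ orthogonal to
$Y$ and to ${\rm Im}(wv)$. The action of $a$ reverses $Y$ and conjugates $wv$. If
$v$ or $w$ vanishes, we finish with an element of $GL(k;\H)$. Otherwise we first
apply $x\mapsto-\bar x^t$ on $\sll(k+1;\H)$. That automorphism is trivial on
$\spp(1)$ and conjugates $wv$ once more.
\end{proof}

\section{Circle Bundles over Symmetric Spaces}\label{sec5}

A symmetric block with $\gt=0$ needs only its symmetry. If $\gt\ne0$ we must
reverse $\gt$ as well. For compact $\gl$ this is the weak symmetry of
$\varphi$--symmetric spaces \cite{BV1996}. In general one has to deal with
tangent vectors that are not semisimple.

\begin{proposition}\label{circle}
Let $(\gg,\gl)$ be a symmetric block with $\gt\ne0$, and $X\in\gm$. Then some
$\gamma\in\Gamma$ reverses $X$ and acts on $\gt$ as $-1$.
\end{proposition}

For $(\sll(n+1;\C),\gll(n;\C))$ write $X=(v,w)\in\C^n+\C^{n*}$. If $v$ and $w$
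are both nonzero use $x\mapsto-x^t$, and otherwise use $x\mapsto\bar x$. In either
case the image of $X$ is in the $GL(n;\C)$--orbit of $-X$.

Now let $\gg_\C$ be simple. Then $\gt=\R Z$ where $\ad Z$ is a complex structure
on $\gm$. As $L$ contains the symmetry, it is enough to obtain $\gamma Z=-Z$ and
$\gamma X=\pm X$. The problem is unchanged if we replace $\gl+\gm$ by
$\gl+\sqrt{-1}\,\gm$. Up to that replacement, Berger's list consists of the
following. In (a) and (b), $V$ is a complex vector space with a nondegenerate
hermitian form $\langle\,,\rangle$.
\begin{enumerate}
\item[(a)] $\gg=\su(V)$ with $V=V_1\perp V_2$. Here $X=\sqrt{-1}\,Q$, where $Q$ is
self--adjoint and interchanges $V_1$ and $V_2$.
\item[(b)] $\gg=\so(V,{\rm Re}\langle\,,\rangle)$ or
$\spp(V,{\rm Im}\langle\,,\rangle)$, and $\gl=\gu(V)$. Here $X=Q$ is antilinear
and $\langle Qv,w\rangle=\varepsilon\langle Qw,v\rangle$, with $\varepsilon=-1$
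or $1$ respectively.
\item[(c)] $\gg=\sll(2n;\R)$ and $\gl=\sll(n;\C)+\gu(1)$. Here $X=Q$ is an
antilinear operator on $\C^n$.
\item[(d)] $\gg=\so(p+2,q)$ and $\gl=\so(2)+\so(p,q)$. Here $X:\R^2\to\R^{p,q}$.
\item[(e)] $\gg=\so^*(2n+2)$ and $\gl=\so(2)+\so^*(2n)$, $n\geqq4$. Here
$X\in\H^n$.
\item[(f)] $\gg_\C=E_6$ or $E_7$.
\end{enumerate}

In (c), split $\C^n$ into the parts where $Q$ is invertible and nilpotent. Let
$c$ be $Q$ on the first, and complex conjugation in a Jordan basis on the second.
Then $c$ is antilinear and commutes with $Q$, and we take $\gamma=\Ad(c)$. In (d),
use the reflection of $\R^2$ that is diagonal in an adapted basis, and then Witt's
theorem.

For (a) and (b), a {\em conjugation} of $V$ means an antilinear bijection $c$ with
$\langle cv,cw\rangle=\overline{\langle v,w\rangle}$. We take $\gamma=\Ad(c)$ for
the conjugation given by the next lemma, which is a variant of the results of
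\cite[Chapter 4]{MVW1987}.

\begin{lemma}\label{conj}
In {\rm(a)} and {\rm(b)} some conjugation commutes with $Q$. In {\rm(a)} it can
be chosen to preserve $V_1$ and $V_2$.
\end{lemma}

\begin{proof}
The parts of $V$ where $Q$ is nilpotent and invertible are orthogonal, so we
treat them separately.

Let $N$ be a nilpotent operator that is linear and self--adjoint, or is as in
(b). The Jacobson--Morozov theorem for symmetric pairs embeds $N$ in an
$\sll_2$--triple whose semisimple element is in $\gu(V)$. In case (a) that element
can be taken to preserve the $V_j$. Let $W_k$ be the space of lowest weight
vectors of weight $-k$. Then $V=\bigoplus_{0\leqq i\leqq k}N^iW_k$. The spaces
$N^iW_k$ and $N^jW_l$ are orthogonal unless $k=l=i+j$, and in that case they are
paired, up to sign and conjugation, by the nondegenerate form
$\beta_k(v,w)=\langle N^kv,w\rangle$ on $W_k$. This form is hermitian, or is the
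conjugate of a symmetric or skew bilinear form. So it has a real matrix in some
basis. In case (a) the basis can be taken in $V_1\cup V_2$, because the two
spaces $W_k\cap V_j$ are orthogonal for $k$ even, and are isotropic and dual for
$k$ odd. The $N$--chains through these bases form a basis of $V$ with real Gram
matrix. Complex conjugation in that basis commutes with $N$. This settles the
nilpotent part.

Next, any self--adjoint linear $S$ commutes with a conjugation. For a real
eigenvalue $\mu$, apply the above to $S-\mu$. For a pair $\mu\ne\bar\mu$, choose a
Jordan basis for $\mu$. Its dual basis, with each chain read backwards, is a
Jordan basis for $\bar\mu$; interchange the two antilinearly. If $Q$ is
invertible in (a), apply this to $S=Q^2$ on $V_1$, and put $c(Qv)=Qcv$.

Finally let $Q$ be invertible in (b). Then $S=\varepsilon Q^2$ is self--adjoint,
and $\langle Qv,Qw\rangle=\overline{\langle Sv,w\rangle}$. On the part of $V$
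where $S$ has no negative real eigenvalue, $S^{-1/2}$ is a real polynomial in
$S$, and $c=QS^{-1/2}$ works. On the generalized eigenspace for $\mu<0$, put
$c_0=Q(-S)^{-1/2}$. Then
$$
c_0^2=-\varepsilon\quad\text{and}\quad
\langle c_0v,c_0w\rangle=-\overline{\langle v,w\rangle}.
$$
These data amount to a real symplectic space or a quaternionic skew--hermitian
space. Decompose $N=S-\mu$ into chains as above, using a triple that commutes with
$c_0$. Each $(W_k,\beta_k,c_0)$ is a space of the same kind. Such a space is
determined by its dimension, so it is isomorphic to $(W_k,-\beta_k,c_0)$.
Extending these isomorphisms along the chains gives a linear $g$ that commutes
with $S$ and $c_0$ and changes the sign of $\langle\,,\rangle$. Take $c=gc_0$.
\end{proof}

Cases (e) and (f) will be handled by induction. To start the induction in (f) we
need a nontrivial compact torus in the centralizer of $X$.

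\begin{lemma}\label{elliptic}
In {\rm(f)}, every $X\in\gm$ commutes with a nonzero elliptic element of $\gl$.
\end{lemma}

\begin{proof}
Let $X=X_s+X_n$ be the Jordan decomposition. If $X_n\ne0$, embed it in a triple
$(X_n,h,f)$ that centralizes $X_s$, with $h\in\gl$ and $f\in\gm$. Let $\gs$ be the
complex span of the triple, or $\gs=0$ if $X_n=0$. The centralizer $\gd$ of $X_s$
and $\gs$ in $\gl$ is reductive in $\gg$. It is enough to show that $\gd_\C$ is
not abelian.

We recall the restricted root data of $(\gg_\C,\gl_\C)$ \cite[Chapter X]{H1978}.
For $E_7$ the system is $C_3$, with multiplicity $8$ on $\pm e_i\pm e_j$ and $1$
on $\pm2e_i$. For $E_6$ it is $BC_2$, with multiplicities $6,8,1$ on
$\pm e_1\pm e_2$, $\pm e_i$, $\pm2e_i$. The centralizer in $\gl_\C$ of a Cartan
subspace is nonabelian, of dimension $m_0=28$ or $16$ respectively. In particular
we may assume $X_n\ne0$.

Let $\gee_1\ni X_s$ be a maximal toral subspace of the centralizer of $\gs$ in
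$\gm_\C$. The element $y=X_n+f\in\gm$ is conjugate to $h$ in $\gs$. Choose a
Cartan subspace $\gee\supset\gee_1+\C y$, and put $d=\dim(\gee/\gee_1)$. The
centralizer of $\gee_1+\gs$ in $\gg_\C$ is $\gee_1\oplus\gd_1$, where
$\gd_1\subset\gd_\C$ is reductive in $\gg_\C$. Count the trivial
$\gs$--submodules in the centralizer of $\gee_1$. This gives
$$
\dim\gd_1=m_0+d-\delta,\qquad
\delta=\sum_{\alpha(y)=2}m_\alpha-\sum_{\alpha(y)=0}m_\alpha ,
$$
where $\alpha$ runs over the restricted roots that vanish on $\gee_1$, and
$m_\alpha$ is the multiplicity. Suppose that $\gd_1$ is abelian, hence toral.

For a reduced root system of rank $\leqq d$ one has
$\#\{\alpha(y)=2\}-\#\{\alpha(y)=0\}\leqq d$. Indeed, in a graded semisimple Lie
algebra the degree $0$ group has an open orbit in every other degree
\cite{V1976}. For $E_7$ the multiplicity function is the indicator of $C_3$ plus
$7$ times the indicator of the short root system. So $\delta\leqq8d$, and
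$\dim\gd_1\geqq28-7d\geqq7$. Then $\gd_1$ is a Cartan subalgebra of $\gg_\C$ that
centralizes $X_n$, which is impossible.

For $E_6$ with $d\leqq1$ we have $\delta\leqq8$, so $\dim\gd_1\geqq8$, more than
the rank. Let $d=2$, so that $\gd_1$ is the full centralizer of $\gs$. We may
assume $y=(y_1,y_2)$ with $y_1\geqq y_2\geqq0$. If $y_1=y_2$ then
$\delta\leqq16-12$, and if $y_2=0$ then $\delta\leqq20-18$. Otherwise no root
vanishes on $y$. Then the roots with $\alpha(y)=2$ make non--acute angles, so
there are at most two, and they are not $e_1$ and $e_2$. Thus $\delta\leqq14$ in
all cases, and $\dim\gd_1\geqq4$. So $\gs$ lies in the derived algebra of a Levi
subalgebra of type $A_1$, $2A_1$ or $A_2$. Each of these subsystems of $E_6$ is
orthogonal to some root. Hence $\gd_1$ contains an $\sll(2;\C)$, a contradiction.
\end{proof}

Suppose that a real semisimple $\gg$ has a compactly embedded Cartan subalgebra
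$\gc$. Then it has an automorphism $\tau$ that is $-1$ on $\gc$, and $\tau$ is
unique modulo $\exp(\ad\gc)$. This is the real Chevalley involution; see
\cite{A2014}.

\begin{lemma}\label{induction}
Let $\gg$, $\gc$, $\tau$ be as just described, with all simple factors of
$\gg_\C$ of type $A$, $D$ or $E$. Let $Z\in\gc$, where $\ad Z$ has eigenvalues in
$\{0,\pm\sqrt{-1}\}$. Let $\gl$ be its centralizer and $\gm=[Z,\gg]$. Then
$\tau X\in LX$ for all $X\in\gm$.
\end{lemma}

\begin{proof}
We use induction on $\dim\gg$. We may assume that $\gg$ is simple and $Z\ne0$,
and then $\gg_\C$ is simple. Type $A$ falls under (a). Type $D_n$ with
$\gl_\C\cong\gll(n;\C)$ falls under (b), and by triality that includes all of
$D_4$. In these cases $\tau$ is, modulo $L$, induced by complex conjugation in an
orthonormal basis. Any two conjugations as in Lemma \ref{conj} differ by an
element of the connected group $U(V_1)\times U(V_2)$ or $U(V)$. So that lemma
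gives the assertion.

In the other cases $X$ commutes with a nonzero elliptic $Y\in\gl$. For (f) this is
Lemma \ref{elliptic}. In (d) we now have $p+q\geqq8$, and the image of $X$ lies in
a nondegenerate subspace of dimension $\leqq4$. In (e), $X$ lies in a
nondegenerate subspace of dimension $\leqq2$. Take $Y$ in the isometry algebra of
the orthocomplement.

Since $\tau$ normalizes $L$, we may conjugate by $L$ and assume that $Y\in\gc$.
The centralizer of $Y$ is a proper $\tau$--stable reductive subalgebra that
contains $\gc$ and $X$. Its derived algebra contains $X$, and satisfies the
hypotheses of the lemma with the projection of $Z$ in place of $Z$.
\end{proof}

In (e) and (f), $\gg$ has a compactly embedded Cartan subalgebra that contains
$Z$. For $E_6$ this is because a Cartan involution that fixes $Z$ is inner. So
Lemma \ref{induction} applies, and the proof of Proposition \ref{circle} is
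complete.

\section{The Classification, and Special Signatures}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a tangent vector $\zeta+\sum X_j$ of a model space, with $\zeta\in\gf$.
Let $\gf_j$ be the projection of $\gf$ to $\gt_j$. For each $j$ we have
$\gamma_j\in\Aut(\gg_j,\gl_j)$ that reverses $X_j$, is $-1$ on $\gf_j$, and
preserves $b_j$. For a nonsymmetric block use Proposition \ref{sufficient}. For a
symmetric block with $\gf_j=0$ use the symmetry. For a symmetric block with
$\gf_j\ne0$ use Proposition \ref{circle}. There $b_j$ is a multiple of the
Killing form, automatically if $\gg_{j,\C}$ is simple and by (\ref{reality})
otherwise. The sum of the $\gamma_j$ is $-1$ on $\gf$, so it preserves $\gh$. It
induces an isometry of $G/H$ that reverses the given vector.

Conversely let $M$ be weakly symmetric. We use the notation of Section
\ref{sec2}. Then $M=G/H$, where $G$ is simply connected with Lie algebra $\gg$,
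and $H$ is closed and connected with $\gh=\ker\phi$. Decompose $(\gg,\gl)$ into
indecomposable pairs $(\gg_j,\gl_j)$. Here $\gl_j\ne\gg_j$, since $\gk$ contains
no nonzero ideal of $\ga$. We have $T=\gz+\sum\gm_j$. The sum is orthogonal,
because $\gm_j=[\gl_j,\gm_j]$ while $\gl_j$ acts trivially on the other summands.
The group $K$ preserves $\gz$ and permutes the $\gm_j$.

Let $\gf$ be the orthocomplement of $\gh$ in $\gl$. It is central in $\gl$, and
$\gf\cong\gz^*$ as a $K$--module. Let $\gf_j$ be its projection to $\gl_j$. Choose
$\zeta\in\gz$ as in (\ref{count}), and for $0\ne X\in\gm_j$ let $k\in K$ reverse
$\zeta+X$. Then
\begin{equation}\label{key}
k\text{ preserves }(\gg_j,\gl_j)\text{ and }b_j,\qquad kX=-X,\qquad
k=-1\text{ on }\gf_j .
\end{equation}
Thus $(\gg_j,\gl_j)$ is reversible, and it is a block by Proposition
\ref{necessary}. By (\ref{obstruction}), the elements of $\gf_j$ have pure
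imaginary spectrum.

It remains to consider a complex pair $(\gg_j,\gl_j)$ with $\gf_j\ne0$. It is
symmetric, and $\gf_j=\sqrt{-1}\,\R Z_0$ where $\ad Z_0$ has eigenvalues $\pm1$ on
$\gm_j=\gm^++\gm^-$. In (\ref{key}), either $k$ is complex linear on $\gg_j$ and
interchanges $\gm^\pm$, or it is antilinear and preserves them. Let $B$ be the
complex Killing form.

If the pair has rank $\geqq2$, take two strongly orthogonal roots in $\gm^+$, with
root vectors $e_1,e_2$, and let $f_1$ be opposite to $e_1$. Put
$X=z(e_1+f_1)+e_2$, with $z\in\C$ chosen so that $B(X,X)$ is not real. Then $k$
cannot be antilinear. It also cannot be linear, because it reverses the nilpotent
part $e_2\in\gm^+$ of $X$. So the rank is $1$, and the pair is
$(\sll(n+1;\C),\gll(n;\C))$. Now $b_j={\rm Re}(zB)$ for some $z\in\C$. For
$X\in\gm^+$ the element $k$ is antilinear, and since it preserves $b_j$, $z$ is
real. This is (\ref{reality}).

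We have shown that $\gf\subset\sum\gt_j$. The Killing form is definite there, so
$\gl=\gh\oplus\gf$, and $\gf$ is identified with the summand $\gz$ of $T$. Thus
$M$ is a model space.
\end{proof}

The {\em index} of a metric is the number of its negative directions. The index
of a model space is the sum of the indices of $b_0$ and the $b_j$. So the special
signatures are governed by the following list.

\begin{corollary}\label{index}
The blocks with an invariant form $b$ of index at most $2$ are these.
\begin{enumerate}
\item[(0)] Index $0$: the blocks with $\gl$ compact, with $b$ positive definite.
\item[(1)] Index $1$: the de Sitter and anti de Sitter symmetric pairs. For these
$\gt=0$.
\item[(2)] Index $2$: the symmetric pairs of index $2$ in Berger's list; the pair
$(G_{2(2)},\su(1,2))$, of signature $(4,2)$; and the pairs {\rm(12)} with $pq=0$,
with $b$ negative on $\R^2$ and positive on $\H^{p,q}$.
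\end{enumerate}
In particular, let $M$ be a simply connected weakly symmetric Lorentz manifold
with a transitive semisimple group. Then either $M$ is a model space with all
$\gl_j$ compact, all $b_j$ $(j\geqq1)$ positive definite and $b_0$ lorentzian, or
$M$ is the product of a simply connected Lorentz manifold of nonzero constant
curvature and a riemannian model space (possibly a point).
\end{corollary}

\begin{proof}
Assertion (0) is clear. Indecomposable semisimple Lorentz symmetric spaces have
constant curvature \cite{CaW1970}. For them $\gt=0$, because a skew complex
structure forces the index to be even. Now consider (\ref{table}).

If $\gl$ is compact, the negative part of $\gm$ can be chosen to be a submodule.
It has no trivial summand, so its dimension is not $1$. If its dimension is $2$
then $[\gl,\gl]$ acts trivially on it, and that happens only in (12).

Let $\gl$ be noncompact. Up to sign, the signatures in (6) and (7) are $(4,3)$,
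$(7,7)$, $(4,2)$, $(3,3)$ and $(6,6)$, and $(4,2)$ comes from $\su(1,2)$. In every
other entry $\gm$ has an orthogonal summand whose positive and negative indices
are both at least $4$.
\end{proof}

The trans--lorentzian spaces arise in the same way, by distributing a total index
of $2$ among $b_0$ and the blocks. One of them is $SL(2;\C)/\R^+$, with $\R^+$ the
positive diagonal subgroup, in signature $(3,2)$. In the other direction, the
entries
$$
\frac{SL(3;\R)}{SL(2;\R)},\qquad \frac{SO(3,2)}{U(1,1)},\qquad
\frac{SO(2,1)\times SO(2,2)}{SO(2,1)},\qquad
\frac{SO(2,1)\times SO(3,1)}{SO(2,1)}
$$
of \cite[Table 5.3]{CW2017} do not come from model data. By Theorem \ref{main},
an invariant metric on one of them can be weakly symmetric only if its isometry
algebra has a strictly larger semisimple part. The first of them is easily
checked by hand.

\begin{example}\label{counter}
View $SL(3;\R)/SL(2;\R)$ as the quadric $w(v)=1$ in $\R^3+\R^{3*}$, with its
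metric of constant curvature $1$. Let $\eta$ be the Killing field that generates
$(v,w)\mapsto(e^sv,e^{-s}w)$. Multiply the metric by $t\ne0,1$ in the direction of
$\eta$. For $t>0$ the result has the same complexification as a Berger metric on
$SU(3)/SU(2)$, and that riemannian metric is weakly symmetric.

By O'Neill's formulas the Ricci operator is $4t$ on $\R\eta$ and $6-2t$ on
$\eta^\perp$. So every isometry sends $\eta$ to $\pm\eta$ and preserves
$\eta^\perp$. On $\eta^\perp=\R^2+\R^{2*}$ the operator $\nabla\eta$ has real
eigenvalues $\pm t$. Choose $x\ne0$ with $\nabla_x\eta=tx$. An isometry that
reverses $\eta+x$ reverses both $\eta$ and $x$, and then
$\nabla_x\eta=\nabla_{-x}(-\eta)=-tx$, which is absurd. So this metric is not
weakly symmetric. Thus, with the definition of Section \ref{sec1}, weak symmetry
is not a property of real form families, contrary to
\cite[Proposition 6.2]{W2022}.
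\hfill$\diamondsuit$
\end{example}

\begin{thebibliography}{99}

\bibitem{A2014} J. Adams, The real Chevalley involution, Compositio Math. 150
(2014), 2127--2142.

\bibitem{AV1999} D. N. Akhiezer and E. B. Vinberg, Weakly symmetric spaces and
spherical varieties, Transform. Groups 4 (1999), 3--24.

\bibitem{B1957} M. Berger, Les espaces sym\'etriques noncompacts, Ann. Sci.
\'Ecole Norm. Sup. 74 (1957), 85--177.

\bibitem{BV1996} J. Berndt and L. Vanhecke, Geometry of weakly symmetric spaces,
J. Math. Soc. Japan 48 (1996), 745--760.

\bibitem{B1987} M. Brion, Classification des espaces homog\`enes sph\'eriques,
Compositio Math. 63 (1987), 189--208.

\bibitem{CaW1970} M. Cahen and N. Wallach, Lorentzian symmetric spaces, Bull.
Amer. Math. Soc. 76 (1970), 585--591.

\bibitem{CW2012} Z. Chen and J. A. Wolf, Pseudo--Riemannian weakly symmetric
manifolds, Ann. Global Anal. Geom. 41 (2012), 381--390.

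\bibitem{CW2017} Z. Chen and J. A. Wolf, Semisimple weakly symmetric
pseudo--Riemannian manifolds, arXiv:1707.01181.

\bibitem{H1978} S. Helgason, Differential Geometry, Lie Groups, and Symmetric
Spaces, Academic Press, 1978.

\bibitem{K1978} G. R. Kempf, Instability in invariant theory, Ann. of Math. 108
(1978), 299--316.

\bibitem{K1979} M. Kr\"amer, Sph\"arische Untergruppen in kompakten
zusammenh\"angenden Liegruppen, Compositio Math. 38 (1979), 129--153.

\bibitem{M1986} I. V. Mikityuk, On the integrability of invariant Hamiltonian
systems with homogeneous configuration spaces, Mat. Sb. 129 (1986), 514--534.

\bibitem{MVW1987} C. M{\oe}glin, M.--F. Vign\'eras and J.--L. Waldspurger,
Correspondances de Howe sur un corps $p$--adique, Lecture Notes in Math. 1291,
Springer, 1987.

\bibitem{RR1984} S. Ramanan and A. Ramanathan, Some remarks on the instability
flag, T\^ohoku Math. J. 36 (1984), 269--291.

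\bibitem{S1956} A. Selberg, Harmonic analysis and discontinuous groups in weakly
symmetric Riemannian spaces with applications to Dirichlet series, J. Indian
Math. Soc. 20 (1956), 47--87.

\bibitem{T2011} D. A. Timashev, Homogeneous Spaces and Equivariant Embeddings,
Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem{V1976} E. B. Vinberg, The Weyl group of a graded Lie algebra, Math. USSR
Izv. 10 (1976), 463--495.

\bibitem{V2001} E. B. Vinberg, Commutative homogeneous spaces and co--isotropic
symplectic actions, Russian Math. Surveys 56 (2001), 1--60.

\bibitem{W2007} J. A. Wolf, Harmonic Analysis on Commutative Spaces, Math.
Surveys Monogr. 142, Amer. Math. Soc., 2007.

\bibitem{W2022} J. A. Wolf, Families of geodesic orbit spaces and related
pseudo--Riemannian manifolds, arXiv:2211.02074.

\bibitem{WC2018} J. A. Wolf and Z. Chen, Weakly symmetric pseudo--Riemannian
nilmanifolds, arXiv:1806.07847.

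\bibitem{Y2005} O. Yakimova, Gelfand Pairs, Bonner Math. Schriften 374, 2005.

\bibitem{Z1996} W. Ziller, Weakly symmetric spaces, in Topics in Geometry, Progr.
Nonlinear Differential Equations Appl. 20, Birkh\"auser, 1996, 355--368.

\end{thebibliography}

\end{document}
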